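\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]

\begin{document}

\title{Slow manoeuvres of a body in a viscous liquid: Tracking of steady flows without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}
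\maketitle

\begin{abstract}
We study the three-dimensional Navier--Stokes flow outside a rigid body that translates with a slowly varying velocity. Neither the velocity nor its total variation is assumed small, and the body may turn, stop and restart. We justify the quasi-steady approximation uniformly for all time: near any compact path of steady flows with no eigenvalue on the imaginary axis there is a unique global regular flow, provided the path is traversed slowly enough. We require that the length of the body's trajectory inside balls of radius $L\geq1$ is $O(L^d)$ for some $d<2$. No spectral gap is assumed, and indeed there is none. When the steady flows are spectrally stable, the unsteady flow is asymptotically stable. It follows that, for every smooth body, a sufficiently gentle start from rest attains the steady flow at every Reynolds number below the first one at which a neutral eigenvalue appears. We also obtain regular time-periodic flows for slow periodic motions of large amplitude and nonzero mean, and show that the time-averaged force on the body is close to the steady force. We illustrate the results for a sphere.
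\end{abstract}

\section{Introduction}

If a body is towed through a viscous liquid and its velocity is changed gently, one expects the liquid to resemble, at each instant, the steady flow belonging to the current velocity. This {\em quasi-steady approximation} is used whenever a drag curve measured at constant speed is applied to an accelerating body. Its simplest instance is the {\em starting problem} of Finn \cite{Finn}: if a body is accelerated from rest to a constant velocity, does the flow converge to the steady one? After partial results by Heywood \cite{Heywood}, this was proved for small terminal velocities by Galdi, Heywood and Shibata \cite{GHS}. Later work treats weak solutions \cite{HM,Palma}, rotating bodies \cite{Takahashi} and oscillating bodies \cite{GH}. For periodic motions, weak periodic flows exist for data of any size \cite{GS}, while the regular periodic flows of \cite{GS,GK,GaldiPer} require small data.

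Smallness is not the physically expected hypothesis. One expects the approximation to hold as long as the steady flows are stable. Large steady flows are known to be nonlinearly stable under conditions on their eigenvalues \cite{Sazonov,Neustupa}, but these results concern a body of constant velocity and initial data already close to the steady flow. To our knowledge, the literature leaves open whether the flow follows a family of large stable steady flows, and even whether it remains regular while the body is brought up to speed.

In finite dimensions, or in a bounded container, such questions are answered by singular perturbation theory and exponential dichotomies \cite{Hoppensteadt,Coppel}. Two things prevent this in an exterior domain. The essential spectrum of the linearization touches the imaginary axis at every Reynolds number (see \cite{Neustupa}), so there is no exponential attraction. Moreover, the distant wake records the earlier motion of the body and does not adjust to its present velocity, however slowly that changes.

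This paper has three goals:
\begin{itemize}
\item[(a)] to prove the quasi-steady approximation on the whole time axis, with a condition on eigenvalues in place of smallness;
\item[(b)] to identify a geometric condition on the trajectory under which the accumulated wake does no harm;
\item[(c)] to draw consequences for the starting problem, for periodic motions and for the force on the body.
\end{itemize}

Section~\ref{sec:track} contains the main result, Theorem~\ref{thm:main}. Its proof rests on two observations.
\begin{itemize}
\item A steady flow past a moving body belongs to $L^q$ for all $q>2$. As a result, the linearized problem can be written as a Volterra equation in $L^4$ with an {\em integrable} kernel. Integrability is enough to pass from frozen to slowly varying coefficients (Lemmas~\ref{lem:wiener} and~\ref{lem:slow}).
\item The momentum that the body gives to the liquid is at most proportional to the distance travelled. If the trajectory has dimension less than two at large scales, the old part of the wake is therefore small in the scale-invariant space $L^3$ (Lemmas~\ref{lem:length} and~\ref{lem:approx}).
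\end{itemize}
In Section~\ref{sec:appl} we solve the starting problem for gentle starts up to the first neutral eigenvalue (Theorem~\ref{thm:start}), and treat periodic motions and forces. Section~\ref{sec:sphere} specializes to a sphere, and Section~\ref{sec:discuss} describes what remains open. A compactness property of steady flows is proved in Appendix~A.

\subsection{The setting: flow past a translating body}

Let the body $\cB\subset\R^3$ be the closure of a bounded smooth domain with connected complement $\Omega$. We normalize its diameter and the viscosity to one, so that its speed is the Reynolds number. If its velocity is $\xi(t)$, then in coordinates attached to the body
\begin{equation}
\label{eq:ns}
\begin{gathered}
\partial_tv+\dv(v\otimes v)=\Delta v+\xi\cdot\nabla v-\nabla p,\qquad \dv v=0\quad\mbox{in }\Omega,\\
v|_{\partial\Omega}=\xi,\qquad v\to0\mbox{ as }|x|\to\infty .
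\end{gathered}
\end{equation}
Here $(u\otimes w)_{ij}=u_iw_j$ and $(\dv F)_i=\sum_j\partial_jF_{ij}$. We write $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$ for Lebesgue and Lorentz norms. The space $L^q_\sigma$ consists of the solenoidal $L^q$ fields on $\Omega$ with zero normal trace, and $P$, $\PP$ are the Helmholtz projections on $\Omega$ and $\R^3$.

Let $T(t,s)=T_\xi(t,s)$ be the evolution operator of $P(\Delta+\xi(t)\cdot\nabla)$ with zero boundary values. For constant $\xi$ it is the analytic Oseen semigroup. Let $D(t,s)=D_\xi(t,s)$ be the extension of $T(t,s)P\dv$ defined by
$$
\langle D(t,s)F,\varphi\rangle=-\langle F,\nabla T(t,s)^*\varphi\rangle .
$$
We use the following estimates of Hishida \cite[Proposition 2.2, Theorems 2.1 and 2.2]{Hishida}, in the form given in \cite[Propositions 3.2 and 3.3]{GH}. Suppose that $|\xi|+|\dot\xi|\leq m$, where $m$ need not be small. Then, with constants depending only on $m$, $\Omega$ and the exponents,
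\begin{align}
\|T(t,s)u\|_q&\leq C(t-s)^{-\frac32(\frac1p-\frac1q)}\|u\|_p, && 1<p<\infty,\ p\leq q\leq\infty,\label{eq:T}\\
\|D(t,s)F\|_q&\leq C(t-s)^{-\frac12-\frac32(\frac1p-\frac1q)}\|F\|_p, && \tfrac32\leq p<\infty,\ p\leq q\leq\infty,\label{eq:D}
\end{align}
and
\begin{equation}
\label{eq:yam}
\int_{-\infty}^t\|\nabla T(t,s)^*\varphi\|_{3,1}\,ds\leq C\|\varphi\|_{3/2,1},
\end{equation}
for solenoidal $u,\varphi$ with zero normal trace. These are stated there for $s\geq0$, and extend to all $s$ by translation. The use of (\ref{eq:yam}) to control the nonlinearity in $L^{3,\infty}$ is due to Yamazaki \cite{Yamazaki}.

Fix $\chi\in C_c^\infty(\R^3)$ equal to one near $\cB$, and put $b_\xi=\frac12\,\mathrm{curl}(\chi\,\xi\times x)$. This field is solenoidal and equals $\xi$ near $\cB$. By a {\em solution} of (\ref{eq:ns}) on a time interval we mean a mild $L^4$ solution: $w=v-b_\xi$ is continuous with values in $L^4_\sigma$ and, for all $s<t$ in the interval,
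\begin{equation}
\label{eq:mild}
w(t)=T(t,s)w(s)+\int_s^t\big[T(t,\sigma)P(\Delta+\xi\cdot\nabla-\partial_\sigma)b_\xi-D(t,\sigma)(v\otimes v)\big]\,d\sigma .
\end{equation}
By (\ref{eq:D}) with $(p,q)=(2,4)$ and Gronwall's inequality, a solution is determined by its initial value. The solutions that we construct on the whole time axis are also uniformly bounded, which is the usual criterion for regularity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tracking of steady flows}
\label{sec:track}

A {\em steady flow} is a pair $a=(\xi,U)$, where $\xi\in\R^3$ and $U$ is a smooth time-independent solution of (\ref{eq:ns}) with $\nabla U\in L^2$ and $U\in L^6$. For $\xi=0$ we admit only the {\em rest state} $U=0$. By Leray's theorem there is a steady flow for every $\xi$, and by Babenko's theorem every steady flow belongs to $L^q$ for all $q>2$; see \cite{Babenko} and \cite[Sections X.4 and X.6]{GaldiBook}. We give the set $\cS$ of steady flows the metric $|\xi-\xi'|+\|\nabla(U-U')\|_2$. The following lemma is proved in Appendix~A.

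\begin{lemma}
\label{lem:steady}
For each $\Lambda$ the set $\{a\in\cS:|\xi|\leq\Lambda\}$ is compact. Each steady flow has a smooth solenoidal extension to $\R^3$, again written $U$, such that
\begin{equation}
\label{eq:whole}
\Delta U+\xi\cdot\nabla U+\PP f=0,\qquad f=g-\dv(U\otimes U),
\end{equation}
where $g$ is smooth and supported in $\cB$. For every $k\geq0$ and $2<q\leq\infty$, the maps $a\mapsto U\in W^{k,q}(\R^3)$ and $a\mapsto g\in C^k$ are continuous, and
\begin{equation}
\label{eq:g}
\|g\|_{C^k}\leq C_{k,\Lambda}|\xi|\quad\mbox{for }|\xi|\leq\Lambda .
\end{equation}
\end{lemma}

We write $B_Uu=U\otimes u+u\otimes U$.

\begin{defn}
A number $z$ with $\re z\geq0$ is an {\em eigenvalue} of $(\xi,U)\in\cS$ if there is a nonzero complex solenoidal field $\varphi\in L^4$, with $\nabla\varphi\in L^2$ and $\varphi|_{\partial\Omega}=0$, such that
$$
z\varphi=\Delta\varphi+\xi\cdot\nabla\varphi-\dv B_U\varphi-\nabla\pi
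$$
in distributions, for some pressure $\pi$. The flow is {\em hyperbolic} if it has no eigenvalue with $\re z=0$, and {\em stable} if it has none with $\re z\geq0$.
\end{defn}

Both notions refer only to eigenvalues. The velocity of the body will be $\xi(t)=\Xi(\eps t)$ for a rate $0<\eps\leq1$, and we make two assumptions that do not involve $\eps$.

\begin{asmp}
\label{as:path}
The path $a(s)=(\Xi(s),U(s))$, $s\in\R$, is uniformly continuous and takes values in a compact set $\cC\subset\cS$ of hyperbolic flows. The function $\Xi$ is $C^2$ with bounded derivatives.
\end{asmp}

\begin{asmp}
\label{as:length}
There are $A>0$ and $1\leq d<2$ such that the trajectory $\Gamma(s)=\int_0^s\Xi$ satisfies
$$
\int_{\{s:\,|\Gamma(s)-x|<L\}}|\Xi(s)|\,ds\leq AL^d\quad\mbox{for all }x\in\R^3,\ L\geq1 .
$$
\end{asmp}

Assumption~\ref{as:length} holds with $d=1$ if $\Xi$ is constant near $+\infty$ and near $-\infty$, or if $\Xi$ is periodic with nonzero mean. It also holds if $e\cdot\Xi\geq c|\Xi|$ for a fixed vector $e$ and some $c>0$, which allows infinitely many stops. We measure velocity fields and tensor fields in the norms
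$$
\|u\|_Y=\|u\|_{3,\infty}+\|u\|_4,\qquad \|F\|_N=\|F\|_{3/2,\infty}+\|F\|_2 .
$$

\begin{theorem}
\label{thm:main}
Let Assumptions~\ref{as:path} and~\ref{as:length} hold. There is $\rho>0$ such that, for each $\delta\in(0,\rho]$ and all sufficiently small $\eps>0$, equation (\ref{eq:ns}) with $\xi(t)=\Xi(\eps t)$ has the following properties.
\begin{itemize}
\item[(a)] There is exactly one solution $v_\eps$ on $\R$ with $\sup_t\|v_\eps(t)-U(\eps t)\|_Y\leq\rho$. It satisfies
\begin{equation}
\label{eq:tracking}
\|v_\eps(t)-U(\eps t)\|_Y+\|v_\eps(t)-U(\eps t)\|_\infty\leq\delta\quad\mbox{for all }t\in\R .
\end{equation}
\item[(b)] If $a(s)\to(\xi_+,U_+)$ as $s\to\infty$, then $\|v_\eps(t)-U_+\|_q\to0$ as $t\to\infty$ for $3<q\leq\infty$.
\end{itemize}
If the flows in $\cC$ are stable, then also:
\begin{itemize}
\item[(c)] If $a(s)=(\xi_-,U_-)$ for $s\leq0$, then $v_\eps(t)=U_-$ for $t\leq0$.
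\item[(d)] For any $t_0\in\R$ and $w_0\in L^4_\sigma$ with $\|w_0\|_Y\leq\rho$, the solution with $v(t_0)=v_\eps(t_0)+w_0$ exists for all $t\geq t_0$. It satisfies $\|v(t)-v_\eps(t)\|_Y\leq C\|w_0\|_Y$, and $\|v(t)-v_\eps(t)\|_q\to0$ as $t\to\infty$ for $3<q\leq\infty$.
\end{itemize}
\end{theorem}

The proof takes up the rest of this section. Constants $C$ may depend on the body and the path, but never on $\eps$ or $t$.

\subsection{Frozen flows as Volterra equations}

Since $\frac5{12}+\frac14=\frac23$, H\"older's inequality gives
\begin{equation}
\label{eq:holder}
\|B_Uu\|_{3/2}+\|B_Uu\|_2\leq2(\|U\|_{12/5}+\|U\|_4)\|u\|_4 .
\end{equation}
Applying (\ref{eq:D}) with $q=4$ and $p=2$ or $p=\frac32$, we find
\begin{equation}
\label{eq:kappa}
\|D(t,t-\tau)B_Uu\|_4\leq C\kappa(\tau)(\|U\|_{12/5}+\|U\|_4)\|u\|_4,\qquad\kappa(\tau)=\min(\tau^{-7/8},\tau^{-9/8}).
\end{equation}
The function $\kappa$ is integrable on $(0,\infty)$.

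We also need the dependence of $D$ on the velocity. For two velocities $\xi(\cdot)$ and $\eta(\cdot)$, Duhamel's formula gives
$$
D_\eta(t,s)F-D_\xi(t,s)F=\int_s^tD_\xi(t,\sigma)\big[D_\eta(\sigma,s)F\otimes(\eta-\xi)(\sigma)\big]\,d\sigma .
$$
By (\ref{eq:D}), the integrand has $L^4$ norm at most $C(t-\sigma)^{-1/2}(\sigma-s)^{-7/8}|(\eta-\xi)(\sigma)|\,\|F\|_2$. Hence
\begin{equation}
\label{eq:compare}
\|D_\eta(t,s)F-D_\xi(t,s)F\|_4\leq C(t-s)^{-3/8}\sup_{[s,t]}|\eta-\xi|\;\|F\|_2 .
\end{equation}

For $a=(\xi,U)\in\cS$ define operators on the complexified space $L^4_\sigma$ by
$$
k_a(\tau)=-D_\xi(\tau,0)B_U\quad(\tau>0),\qquad k_a(\tau)=0\quad(\tau\leq0).
$$
They are norm-continuous in $\tau>0$ because the semigroup is analytic. Let $\cA$ be the convolution algebra of Bochner integrable functions from $\R$ to the bounded operators on $L^4_\sigma$, with a unit $\one$ adjoined. Let $\cA_+$ be the closed unital subalgebra of elements supported in $[0,\infty)$. By (\ref{eq:kappa}), (\ref{eq:compare}), Lemma~\ref{lem:steady} and dominated convergence, $a\mapsto k_a$ is continuous from $\cS$ to $\cA_+$. We write $\hat k(z)=\int e^{-z\tau}k(\tau)\,d\tau$.

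\begin{lemma}
\label{lem:symbol}
For $\re z\geq0$, the operator $I-\hat k_a(z)$ is invertible if and only if $z$ is not an eigenvalue of $a$.
\end{lemma}

\begin{proof}
The operator $T_\xi(\tau,0)^*$ maps $L^{4/3}_\sigma$ boundedly into $W^{2,4/3}$, and $U$ is bounded and tends to zero at infinity. By Rellich's theorem $k_a(\tau)^*$ is compact. Thus $\hat k_a(z)$ is compact, and it suffices to identify the kernel of $I-\hat k_a(z)$.

For $F\in L^{3/2}\cap L^2$ put $\psi_z=\int_0^\infty e^{-z\tau}D_\xi(\tau,0)F\,d\tau$. As an element of $L^4_\sigma$ this depends continuously on $F$ and on $z$ in the closed right half-plane. We claim that $\psi_z$ is the only solenoidal solution of
\begin{equation}
\label{eq:resolvent}
z\psi=\Delta\psi+\xi\cdot\nabla\psi+\dv F-\nabla\pi,\qquad\psi|_{\partial\Omega}=0,\qquad\psi\in L^4,\quad\nabla\psi\in L^2 .
\end{equation}

If $\re z>0$ and $F\in C_c^\infty(\Omega)$, then $\psi_z$ is the Oseen resolvent applied to $P\dv F$. It solves (\ref{eq:resolvent}), and the energy identity gives $\|\nabla\psi_z\|_2\leq\|F\|_2$. Both facts pass to limits in $F$ and $z$.

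Now let $\psi$ solve (\ref{eq:resolvent}) with $F=0$. By density \cite[Section III.6]{GaldiBook}, the weak formulation holds for all test fields in $H^1_0\cap L^{4/3}_\sigma$. Testing with $\eta(t)=T_\xi(t,0)^*\eta_0$, where $\eta_0\in C_c^\infty(\Omega)$ is solenoidal, gives $\frac d{dt}\langle\psi,\eta(t)\rangle=z\langle\psi,\eta(t)\rangle$. Thus $T_\xi(t,0)\psi=e^{zt}\psi$. The left side tends to zero in $L^6$ by (\ref{eq:T}), so $\psi=0$. This proves the claim.

Taking $F=-B_U\varphi$, we see that the nonzero solutions of $\varphi=\hat k_a(z)\varphi$ are exactly the eigenfunctions.
\end{proof}

We now use the operator-valued Wiener lemma of Bochner and Phillips \cite{BP}; see also the preliminary chapter of \cite{Pruss}. It states that, for an integrable operator-valued kernel $k$, the element $\one-k$ is invertible in $\cA$ if and only if $I-\hat k(i\omega)$ is invertible for all real $\omega$. For a body of constant velocity, Banach algebra arguments of this kind were applied to the perturbed Oseen semigroup by Sazonov \cite{Sazonov2}.

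\begin{lemma}
\label{lem:wiener}
A steady flow $a$ is hyperbolic if and only if $\one-k_a$ is invertible in $\cA$, and stable if and only if $\one-k_a$ is invertible in $\cA_+$. The hyperbolic flows form an open subset of $\cS$, in which the stable flows form an open and closed subset.
\end{lemma}

\begin{proof}
The first equivalence follows from Lemma~\ref{lem:symbol} and the Wiener lemma. Let $G$ be the set of elements of $\cA_+$ that are invertible in $\cA$, and $G_+$ the set of those invertible in $\cA_+$. Both are open in $\cA_+$. Also $G_+$ is closed in $G$, because inversion is continuous and $\cA_+$ is closed.

If $a$ is stable, then $\one-e^{-\sigma\tau}k_a(\tau)$, $0\leq\sigma\leq\infty$, is a path in $G$ ending at $\one$. Hence $\one-k_a\in G_+$. Conversely, the Laplace transform of an inverse in $\cA_+$ inverts $I-\hat k_a(z)$ for all $\re z\geq0$. The last assertion follows from the continuity of $a\mapsto k_a$.
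\end{proof}

\subsection{Slowly varying kernels}

Let $\cX=L^\infty(\R;L^4_\sigma)$, and let $\cY$ be the Banach space of $u\in\cX$ with $\|u\|_\cY=\operatorname{ess\,sup}_t\|u(t)\|_Y<\infty$. Let $\cX_0\subset\cX$ be the closed subspace of functions that tend to zero in $L^4$ as $t\to+\infty$. For $\xi(t)=\Xi(\eps t)$ and a measurable tensor field $F$ that is bounded in the norm $\|\cdot\|_N$, put
$$
(\cD F)(t)=\int_0^\infty D(t,t-\tau)F(t-\tau)\,d\tau .
$$
By (\ref{eq:D}) with $p=2$ and $p=\frac85$, the integrand has $L^4$ norm at most
$$
C\min\big(\tau^{-7/8}\|F(t-\tau)\|_2,\ \tau^{-17/16}\|F(t-\tau)\|_N\big).
$$
Combining this with (\ref{eq:yam}) and duality, we obtain
\begin{equation}
\label{eq:cD}
\|\cD F\|_\cY\leq C\sup_t\|F(t)\|_N,\qquad\mbox{and }\cD F\in\cX_0\mbox{ if }\lim_{t\to\infty}\|F(t)\|_2=0 .
\end{equation}
Moreover $\cD F$ is continuous in $L^4$, since $\cD F(t)=T(t,s)\cD F(s)+O((t-s)^{1/8})$ for $s<t$.

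The linearization along the path is the operator
$$
\cK u=-\cD\big(B_{U(\eps\,\cdot)}u\big).
$$
By (\ref{eq:holder}) and (\ref{eq:cD}) it is bounded from $\cX$ to $\cY$, uniformly in $\eps$. It is not small.

\begin{lemma}
\label{lem:slow}
There is $M$ such that, for all small $\eps$, the operator $I-\cK$ is invertible on $\cY$ with inverse of norm at most $M$. The inverse preserves $\cY\cap\cX_0$. If the flows in $\cC$ are stable, it also preserves the property of vanishing for $t<t_0$, for each $t_0$.
\end{lemma}

\begin{proof}
We freeze coefficients. Fix $t$ and write $a=a(\eps t)$. For any $s$, set $h=\eps(1+|t-s|)$. At lag $\tau$, the kernels of $(\cK u)(s)$ and $(k_a*u)(s)$ differ in norm by at most $C\kappa(\tau)$. By (\ref{eq:D}) and (\ref{eq:compare}), they also differ by at most
$$
C\tau^{-3/8}h(1+\tau)+C\tau^{-7/8}\omega\big(h(1+\tau)\big),
$$
where $\omega$ is the modulus of continuity of $U(\cdot)$ in $L^4$. By dominated convergence there is a bounded nondecreasing function $\mu$, with $\mu(h)\to0$ as $h\to0$, such that
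\begin{equation}
\label{eq:freeze}
\|(\cK u-k_a*u)(s)\|_4\leq\mu\big(\eps(1+|t-s|)\big)\|u\|_\cX .
\end{equation}

By Lemma~\ref{lem:wiener} we can write $(\one-k_a)^{-1}=\one+r_a$, where $a\mapsto r_a\in L^1$ is continuous on $\cC$. As $\cC$ is compact, this map is uniformly continuous, and the kernels $r_a$ have uniformly bounded norms and uniformly small tails. Define a bounded operator on $\cX$ by
$$
(\cQ u)(t)=u(t)+(r_{a(\eps t)}*u)(t).
$$
Still with $a=a(\eps t)$, and using $r_a=k_a*(\one+r_a)$ in the second line, we have
\begin{align*}
\big(\cQ(I-\cK)u-u\big)(t)&=\big((\one+r_a)*(k_a*u-\cK u)\big)(t),\\
\big((I-\cK)\cQ u-u\big)(t)&=\big(k_a*\cQ u-\cK\cQ u\big)(t)+\big(k_a*(u+r_a*u-\cQ u)\big)(t).
\end{align*}
By (\ref{eq:freeze}), for $\|u\|_\cX\leq1$ both expressions have $L^4$ norm at most
$$
C\mu(\eps)+\int_\R\|r_a(\tau)\|\,\mu\big(\eps(1+|\tau|)\big)\,d\tau+C\int_0^\infty\kappa(\tau)\,\|r_{a(\eps t)}-r_{a(\eps t-\eps\tau)}\|_{L^1}\,d\tau .
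$$
This tends to zero with $\eps$, uniformly in $t$. So $I-\cK$ has a left and a right inverse on $\cX$ for small $\eps$, and
$$
(I-\cK)^{-1}=\sum_{n\geq0}\big(I-\cQ(I-\cK)\big)^n\cQ
$$
is uniformly bounded. It preserves real fields because $\cK$ does. The bound on $\cY$ follows from $(I-\cK)^{-1}=I+\cK(I-\cK)^{-1}$.

The series preserves every closed subspace of $\cX$ that is invariant under $\cK$ and $\cQ$. One such subspace is $\cX_0$. In the stable case $r_a$ is supported in $[0,\infty)$, so the functions vanishing for $t<t_0$ form another.
\end{proof}

\begin{lemma}
\label{lem:fixed}
There is $\rho_0\in(0,1]$ with the following property for all small $\eps$. If $h\in\cY$ satisfies $2M\|h\|_\cY\leq\rho_0$, and $y$ is a measurable field with $\sup_t\|y(t)\|_Y\leq\rho_0$, then
\begin{equation}
\label{eq:fixed}
u=h+\cK u-\cD(B_yu+u\otimes u)
\end{equation}
has exactly one solution with $\|u\|_\cY\leq\rho_0$, and $\|u\|_\cY\leq2M\|h\|_\cY$. If $h\in\cX_0$ then $u\in\cX_0$. If the flows in $\cC$ are stable and $h$ vanishes for $t<t_0$, then so does $u$.
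\end{lemma}

\begin{proof}
We have $\|u\otimes w\|_N\leq C\|u\|_Y\|w\|_Y$. By (\ref{eq:cD}), the map
$$
u\mapsto(I-\cK)^{-1}\big[h-\cD(B_yu+u\otimes u)\big]
$$
therefore has Lipschitz constant at most $CM\rho_0$ on the ball of radius $\rho_0$. Choose $\rho_0$ to make this at most $\frac12$. The image of $0$ has norm at most $M\|h\|_\cY\leq\rho_0/2$, so the contraction principle applies and gives the stated bound. By (\ref{eq:cD}) and Lemma~\ref{lem:slow}, the map preserves either of the two closed subspaces in the statement when $h$ belongs to it. The fixed point then lies in that subspace.
\end{proof}

\subsection{The wake of the past motion}

We do not use $U(\eps t)$ itself as an approximate solution. Instead we let the forces $f$ in (\ref{eq:whole}) act along the actual trajectory $\Gamma_\eps(t)=\Gamma(\eps t)/\eps$. The next lemma limits how much of this trajectory can lie within one diffusion length of a point.

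\begin{lemma}
\label{lem:length}
Let $c>0$ and $\gamma=\min(\frac14,2-d)$. For all $0<\eps\leq1$, $L\geq1$, $x\in\R^3$ and all intervals $J$ of length $3L^2$,
$$
\int_J|\xi(t)|\,e^{-c|\Gamma_\eps(t)-x|^2/L^2}\,dt\leq CL^{2-\gamma}.
$$
\end{lemma}

\begin{proof}
Suppose first that $\eps\leq L^{-3/2}$. Put $\Phi(u)=\int_0^ue^{-c\sigma^2/L^2}d\sigma$, so that $|\Phi|\leq CL$. For each coordinate $i$, integration by parts and $|\dot\xi|\leq C\eps$ give
$$
\int_J\xi_i^2\,e^{-c(\Gamma_{\eps,i}-x_i)^2/L^2}dt=\int_J\xi_i\,\frac d{dt}\Phi(\Gamma_{\eps,i}-x_i)\,dt\leq CL(1+\eps L^2)\leq CL^{3/2}.
$$
Summing over $i$ and using the Cauchy--Schwarz inequality, we bound the integral in the lemma by $C(L^2L^{3/2})^{1/2}=CL^{7/4}$.

Suppose next that $\eps>L^{-3/2}$. For integers $n\geq1$, Assumption~\ref{as:length} gives
$$
\int_{\{|\Gamma_\eps(t)-x|<nL\}}|\xi(t)|\,dt\leq A\eps^{-1}\max(1,n\eps L)^d\leq An^d(L^{3/2}+L^d).
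$$
Multiplying by $e^{-c(n-1)^2}$ and summing over $n$ completes the proof.
\end{proof}

The approximate solution is a whole-space Oseen flow with a correction near the body. An auxiliary field of this type is used in \cite{HM} to treat large initial data.

\begin{lemma}
\label{lem:approx}
There are a velocity field $V$, a tensor field $H$ and a pressure $\Pi$, with $\nabla\Pi(t)\in L^4$, such that $V-b_\xi\in C^1(\R;L^4_\sigma)\cap C(\R;W^{2,4}\cap W^{1,4}_0)$ and
\begin{equation}
\label{eq:V}
\partial_tV+\dv(V\otimes V+H)=\Delta V+\xi\cdot\nabla V-\nabla\Pi\quad\mbox{in }\Omega\times\R .
\end{equation}
Writing $y(t)=V(t)-U(\eps t)$, we have:
\begin{itemize}
\item[(i)] $\sup_t\big(\|y\|_3+\|y\|_\infty+\|H\|_{3/2,\infty}+\|H\|_\infty\big)\to0$ as $\eps\to0$;
\item[(ii)] if $a(s)$ converges as $s\to\infty$, then $\|y(t)\|_\infty+\|H(t)\|_\infty\to0$ as $t\to\infty$, for each $\eps$;
\item[(iii)] if $a(s)$ is constant for $s\leq0$, then $y$ and $H$ vanish for $t\leq0$.
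\end{itemize}
\end{lemma}

\begin{proof}
Let $f(s)$ and $g(s)$ be the fields of Lemma~\ref{lem:steady} for the flow $a(s)$. On $\R^3$ define
\begin{equation}
\label{eq:Z}
Z(t)=\PP\int_0^\infty\big(e^{\tau\Delta}f(\eps t-\eps\tau)\big)\big(\cdot+\Gamma_\eps(t)-\Gamma_\eps(t-\tau)\big)\,d\tau .
\end{equation}
We compare this with
\begin{equation}
\label{eq:Urep}
U(\eps t)=\PP\int_0^\infty\big(e^{\tau\Delta}f(\eps t)\big)\big(\cdot+\tau\xi(t)\big)\,d\tau .
\end{equation}
The fields $g$ are bounded in $L^1$, the tensors $U\otimes U$ are bounded in $L^{6/5}$, and $f$ is bounded in $W^{5,4}$. So both integrands have $W^{4,4}$ norm at most $C(1+\tau)^{-9/8}$. Identity (\ref{eq:Urep}) holds because, by (\ref{eq:whole}), the difference of its two sides is an $L^4$ solution of $(\Delta+\xi(t)\cdot\nabla)u=0$. Such a solution has Fourier transform supported at the origin, and so vanishes.

Put $\zeta(t)=Z(t)-U(\eps t)$. The two translations in (\ref{eq:Z}) and (\ref{eq:Urep}) differ by at most $C\eps\tau^2$, and $f(\cdot)$ is bounded and uniformly continuous in $W^{5,4}\cap W^{1,3}$. Hence, as $\eps\to0$, the difference of the integrands tends to zero in $W^{4,4}\cap L^3$, uniformly for $t\in\R$ and bounded $\tau$. Therefore
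\begin{equation}
\label{eq:zeta4}
\sup_t\|\zeta(t)\|_{W^{4,4}}\to0\quad\mbox{as }\eps\to0 .
\end{equation}

To obtain the same conclusion in $L^3$, we must show that the tails of the integrals are small in $L^3$, uniformly in $t$ and $\eps$. The term $\dv(U\otimes U)$ contributes an integrand of $L^3$ norm at most $C\tau^{-5/4}$, which is integrable. For $g$ the corresponding bound is only $C\tau^{-1}$, and we use the geometry of the trajectory.

For $L=1,2,4,\dots$ let $Z_L$ be the contribution of $g$ from $L^2\leq\tau\leq4L^2$ to the integral in (\ref{eq:Z}), before $\PP$ is applied. For these $\tau$, estimate (\ref{eq:g}) gives
$$
|e^{\tau\Delta}g(s)|(x)\leq C|\Xi(s)|\,L^{-3}e^{-c|x|^2/L^2}.
$$
Thus $\|Z_L\|_1\leq CL^2$, while $\|Z_L\|_\infty\leq CL^{-1-\gamma}$ by Lemma~\ref{lem:length}. It follows that
$$
\|Z_L\|_3\leq\|Z_L\|_1^{1/3}\|Z_L\|_\infty^{2/3}\leq CL^{-2\gamma/3},
$$
which is summable over dyadic $L$. The same bound holds for (\ref{eq:Urep}), because $\int_0^\infty|\eta|e^{-c|x+\tau\eta|^2/L^2}d\tau\leq CL$ for every constant vector $\eta$. We conclude that
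\begin{equation}
\label{eq:zeta3}
\sup_t\|\zeta(t)\|_3\to0\quad\mbox{as }\eps\to0 .
\end{equation}

It remains to correct the boundary values. We have $Z\in C(\R;W^{4,4})\cap C^1(\R;W^{2,4})$ and, by (\ref{eq:whole}),
\begin{equation}
\label{eq:Zt}
\partial_tZ=\Delta Z+\xi\cdot\nabla Z+\PP f=\Delta\zeta+\xi\cdot\nabla\zeta .
\end{equation}
Let $\cE$ be a bounded linear operator that extends boundary data in $W^{7/4,4}(\partial\Omega)$ with zero flux to solenoidal fields in $W^{2,4}(\Omega)$ supported in a fixed ball. Such an operator is obtained from the trace theorem and Bogovskii's solution of the divergence equation \cite[Section III.3]{GaldiBook}. On $\partial\Omega$ we have $\zeta=Z-\xi$, which has zero flux. Set
$$
\beta=\cE\big((Z-\xi)|_{\partial\Omega}\big),\qquad V=Z-\beta,\qquad \theta=\partial_t\beta-\Delta\beta-\xi\cdot\nabla\beta .
$$
Then $V=\xi$ on $\partial\Omega$, and $V$ has the stated regularity. By (\ref{eq:Zt}), $\partial_t\beta$ is the extension of the trace of $\Delta\zeta+\xi\cdot\nabla\zeta-\dot\xi$. Hence
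\begin{equation}
\label{eq:beta}
\|\beta(t)\|_{W^{2,4}}+\|\theta(t)\|_4\leq C\big(\|\zeta(t)\|_{W^{4,4}}+|\dot\xi(t)|\big).
\end{equation}
Extend $\theta$ by zero and let $E=\nabla\Delta^{-1}\theta$ on $\R^3$. Since $\theta$ is supported in a fixed ball,
$$
\dv E=\theta,\qquad E\in W^{1,4},\qquad|E(x)|\leq C\|\theta\|_4(1+|x|)^{-2}.
$$
As $g=0$ in $\Omega$, equation (\ref{eq:Zt}) gives (\ref{eq:V}) with
$$
\nabla\Pi=(I-\PP)f,\qquad H=E+U\otimes U-V\otimes V=E-B_Uy-y\otimes y .
$$

Now $y=\zeta-\beta$, so (i) follows from (\ref{eq:zeta4}), (\ref{eq:zeta3}) and (\ref{eq:beta}). In case (ii), $\dot\xi(t)\to0$ because $\Xi$ converges and $\Xi''$ is bounded. Also $\|\zeta(t)\|_{W^{4,4}}\to0$ by dominated convergence in (\ref{eq:Z}) and (\ref{eq:Urep}), so (\ref{eq:beta}) gives the claim. In case (iii), both $\zeta$ and $\dot\xi$ vanish for $t\leq0$.
\end{proof}

\subsection{Construction of the tracking solution}

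\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V$, $H$ and $y$ from Lemma~\ref{lem:approx}, and write $v=V+u$. Subtract Duhamel's formula for (\ref{eq:V}) from (\ref{eq:mild}). We find that $v$ is a solution if and only if $u$ is continuous in $L^4_\sigma$ and
\begin{equation}
\label{eq:u}
u(t)=T(t,s)u(s)+\int_s^tD(t,\sigma)\big(H-B_Vu-u\otimes u\big)\,d\sigma\qquad(s<t).
\end{equation}
If $u\in\cY$ then $u$ is bounded in $L^{7/2}$, so $T(t,s)u(s)\to0$ in $L^4$ as $s\to-\infty$ by (\ref{eq:T}). For $u\in\cY$, equation (\ref{eq:u}) is therefore equivalent to (\ref{eq:fixed}) with $h=\cD H$.

By Lemma~\ref{lem:approx}(i), interpolation and (\ref{eq:cD}), both $\sup_t\|y\|_Y$ and $\|h\|_\cY$ tend to zero with $\eps$. Lemma~\ref{lem:fixed} gives a solution $v_\eps=V+u$, with $\|u\|_\cY\to0$ as $\eps\to0$. Choose $\rho\leq\rho_0/2$. For small $\eps$, any solution that stays within $\rho$ of $U(\eps t)$ stays within $\rho_0$ of $V$, and so equals $v_\eps$.

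For the uniform bound, use (\ref{eq:u}) with $s=t-1$, together with (\ref{eq:T}) and (\ref{eq:D}). Since $V$ is bounded in $L^4\cap L^\infty$,
$$
\|u(t)\|_q\leq C\sup_{[t-1,t]}\big(\|u\|_p+\|u\|_p^2+\|H\|_{p/2}\big)
$$
for $(p,q)=(4,5)$, $(5,10)$ and $(10,\infty)$. The singularities in time have exponents $\frac{19}{20}$, $\frac{19}{20}$ and $\frac45$, so they are integrable. The three steps together give
\begin{equation}
\label{eq:sup}
\|u(t)\|_\infty\leq C\sup_{[t-3,t]}\big(\|u\|_4+\|H\|_2+\|H\|_5\big).
\end{equation}
This proves (a).

In case (b), Lemma~\ref{lem:approx}(ii) and interpolation show that $H(t)\to0$ in $L^2\cap L^5$. Then $h\in\cX_0$ by (\ref{eq:cD}), and $u\in\cX_0$ by Lemma~\ref{lem:fixed}. By (\ref{eq:sup}) and Lemma~\ref{lem:steady}, $v_\eps(t)-U_+$ tends to zero in $L^\infty$. It is bounded in $L^{3,\infty}$, so it tends to zero in $L^q$ for every $q>3$.

In case (c), $y$ and $h$ vanish for $t\leq0$ by Lemma~\ref{lem:approx}(iii). By Lemma~\ref{lem:fixed}, so does $u$.

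For (d), extend $w=v-v_\eps$ by zero for $t<t_0$. The initial value problem for $w$ is (\ref{eq:fixed}) with $y(t)=v_\eps(t)-U(\eps t)$, where now $h(t)=T(t,t_0)w_0$ for $t\geq t_0$ and $h(t)=0$ for $t<t_0$. By (\ref{eq:T}) and interpolation, $\|h\|_\cY\leq C\|w_0\|_Y$ and $h\in\cX_0$. If $\rho$ is small enough, Lemma~\ref{lem:fixed} gives a solution $w\in\cX_0$ that vanishes for $t<t_0$ and has $\|w\|_\cY\leq C\|w_0\|_Y$. Convergence in $L^q$ follows as in (b), using (\ref{eq:sup}) for $t\geq t_0+3$, with $v_\eps$ in place of $V$ and $H=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Starts from rest, periodic motions and forces}
\label{sec:appl}

\subsection{The starting problem}

Fix a unit vector $e$. We first check that the branch of steady flows issuing from rest continues, and stays stable, until a neutral eigenvalue appears.

\begin{lemma}
\label{lem:branch}
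There is a unique maximal continuous branch $(\lambda e,U_\lambda)$, $0\leq\lambda<\lambda_c$, of hyperbolic steady flows with $U_0=0$. Here $0<\lambda_c\leq\infty$, and all flows on the branch are stable. If $\lambda_c<\infty$, the branch has an accumulation point in $\cS$ as $\lambda\to\lambda_c$, and every such point has an eigenvalue on the imaginary axis.
\end{lemma}

\begin{proof}
Let $a_0=(\lambda_0e,U^0)$ be hyperbolic. If $a=(\xi,U)$ and $a'=(\xi,U')$ are steady flows with the same velocity, then $\varphi=U-U'$ solves (\ref{eq:resolvent}) with $z=0$ and $F=-\frac12(B_U+B_{U'})\varphi$. Hence
$$
\varphi=\tfrac12\big(\hat k_a(0)+\hat k_{a'}(0)\big)\varphi .
$$
Since $I-\hat k_{a_0}(0)$ is invertible, this forces $\varphi=0$ when $a$ and $a'$ are near $a_0$. So near $a_0$ there is at most one steady flow for each velocity.

There is also a continuous local branch through $a_0$. For $\lambda_0=0$ this follows from Leray's existence theorem, the compactness in Lemma~\ref{lem:steady} and the uniqueness just proved. For $\lambda_0>0$ we use a theorem of Galdi \cite{Galdi07}: the steady problem for $w=U-b_{\lambda e}$ is an analytic equation in $\lambda$ and $w$, whose derivative in $w$ is Fredholm of index zero. Here $w$ lies in the Banach space of solenoidal fields with zero trace and finite Dirichlet integral for which $e\cdot\nabla w$ is a bounded functional in the Dirichlet norm. This space embeds in $L^4$. A nonzero element of the kernel would thus be an eigenfunction with $z=0$, so the implicit function theorem applies.

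The rest state has $k_a=0$ and is stable. Hyperbolicity is an open condition, so local existence and uniqueness give the maximal branch. It is stable by Lemma~\ref{lem:wiener}. If $\lambda_c<\infty$, accumulation points exist by Lemma~\ref{lem:steady}. If one were hyperbolic, the local branch through it would extend our branch beyond $\lambda_c$.
\end{proof}

\begin{theorem}
\label{thm:start}
Let $0<\lambda<\lambda_c$, and let $h:\R\to[0,\lambda_c)$ be any $C^2$ function with $h(s)=0$ for $s\leq0$ and $h(s)=\lambda$ for $s\geq1$. Given $\delta>0$, for all small $\eps$ the solution of (\ref{eq:ns}) with $\xi(t)=h(\eps t)e$ and $v(0)=0$ exists for all $t\geq0$, and
$$
\sup_{t\geq0}\|v(t)-U_{h(\eps t)}\|_\infty\leq\delta,\qquad\lim_{t\to\infty}\|v(t)-U_\lambda\|_q=0\quad(3<q\leq\infty).
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:branch}, the path $(h(s)e,U_{h(s)})$ satisfies Assumption~\ref{as:path} with a compact set of stable flows. Assumption~\ref{as:length} holds with $d=1$ and $A=2$. Apply parts (a), (b) and (c) of Theorem~\ref{thm:main}.
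\end{proof}

Since $v(0)=0$ and $v\otimes v$ is bounded in $L^2$, the linear energy estimate for (\ref{eq:mild}) shows that this solution has finite energy at each time. Being bounded, it is the usual strong solution of the starting problem.

\subsection{Periodic motions of large amplitude}

\begin{corol}
\label{cor:periodic}
Suppose that the path in Assumption~\ref{as:path} has period $S$ and that $\int_0^S\Xi\neq0$.
\begin{itemize}
\item[(a)] Given $\delta>0$, for all small $\eps$ equation (\ref{eq:ns}) has a bounded solution of period $S/\eps$ that satisfies (\ref{eq:tracking}).
\item[(b)] If the flows in $\cC$ are stable, this solution is asymptotically stable in the sense of Theorem~\ref{thm:main}(d).
\item[(c)] Suppose in addition that a second path $\tilde a$ satisfies Assumption~\ref{as:path} with stable flows, equals the rest state for $s\leq0$, and equals $a$ for $s\geq1$. For small $\eps$, the flow started from rest along $\tilde a$ approaches the periodic solution in $L^\infty$ as $t\to\infty$.
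\end{itemize}
\end{corol}

\begin{proof}
Assumption~\ref{as:length} holds with $d=1$ for both paths. By uniqueness in Theorem~\ref{thm:main}(a), $v_\eps$ equals its translate by $S/\eps$. This gives (a), and (b) is part (d) of that theorem. For (c), let $\rho$ be the constant for the periodic path. For small $\eps$, both solutions are within $\rho/2$ of $U(1)$ in the norm $\|\cdot\|_Y$ at time $t_0=1/\eps$. They solve the same equation afterwards, so Theorem~\ref{thm:main}(d) applies.
\end{proof}

Part (a) does not need stability, so it also produces regular periodic flows near unstable hyperbolic branches.

\subsection{The force on the body}

Let $\mathsf F(t)$ be the force that the liquid exerts on the body. Testing (\ref{eq:ns}) with $b_e$, for $e\in\R^3$, gives
\begin{equation}
\label{eq:force}
\mathsf F\cdot e=-\frac d{dt}\int_\Omega v\cdot b_e+\int_\Omega\big(v\otimes(v-\xi):\nabla b_e+v\cdot\Delta b_e\big).
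\end{equation}
We take this as the definition of the force for mild solutions. For a steady flow $a$ it gives the usual steady force $\mathsf F_a$.

\begin{corol}
\label{cor:force}
For the solution $v_\eps$ of Theorem~\ref{thm:main},
$$
\sup_{t\in\R}\Big|\int_t^{t+1}\mathsf F(\sigma)\,d\sigma-\mathsf F_{a(\eps t)}\Big|\to0\quad\mbox{as }\eps\to0 .
$$
\end{corol}

\begin{proof}
By (\ref{eq:tracking}) and uniform continuity of the path, $\|v_\eps(\sigma)-U(\eps t)\|_\infty+|\xi(\sigma)-\xi(t)|$ tends to zero uniformly for $t\in\R$ and $t\leq\sigma\leq t+1$. Integrate (\ref{eq:force}) over this interval, recalling that $b_e$ has compact support.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: manoeuvres of a sphere}
\label{sec:sphere}

Let $\cB$ be a ball centred at the origin. Then $\lambda_c$ does not depend on $e$, and by uniqueness in Lemma~\ref{lem:branch} the flows $U_\lambda$ are invariant under rotations about $e$. For $|\xi|<\lambda_c$ we may therefore define
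$$
U^\xi(x)=Q\,U_{|\xi|}(Q^{-1}x),\qquad\mbox{where }Q\in SO(3)\mbox{ and }\xi=|\xi|Qe .
$$
The spectral hypothesis now reduces to a speed limit.

\begin{theorem}
Let $\Xi:\R\to\R^3$ be $C^2$ with bounded derivatives and satisfy Assumption~\ref{as:length}. If $\sup|\Xi|<\lambda_c$, then all the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:force} hold with $U(s)=U^{\Xi(s)}$. In particular, if $\Xi$ is periodic with nonzero mean, there is an asymptotically stable regular periodic flow for all small $\eps$.
\end{theorem}

\begin{proof}
Put $\Lambda=\sup|\Xi|$. Rotations preserve stability and act continuously on $\cS$. The map $(Q,\lambda)\mapsto\lambda Qe$ is a quotient map from $SO(3)\times[0,\Lambda]$ onto the ball $|\xi|\leq\Lambda$. Hence $\xi\mapsto(\xi,U^\xi)$ is continuous on this ball, and its image is a compact set of stable flows. As $\Xi$ is Lipschitz, Assumption~\ref{as:path} holds.
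\end{proof}

Computations place the first bifurcation of flow past a sphere at a Reynolds number of about $210$ \cite{NA,JP}, well after a recirculating eddy has formed behind it. This value is numerical evidence for the size of $\lambda_c$. We do not prove it, and no proof above uses it.

\section{Discussion}
\label{sec:discuss}

We have shown that the flow past a slowly manoeuvring body can follow a path of steady flows for all time, under a condition on eigenvalues and with no bound on the Reynolds number. The part usually played by exponential attraction is taken by the integrable memory (\ref{eq:kappa}). The nonlinearity is controlled because the old wake is small in $L^3$.

The results have several limits. The admissible rate depends on compactness arguments and is not explicit. Theorem~\ref{thm:start} says nothing about abrupt starts, which might lead to a different attractor even when the terminal steady flow is stable. Nor does it cover passage through $\lambda_c$, where the inverse in Lemma~\ref{lem:wiener} ceases to exist.

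Assumption~\ref{as:length} excludes a body that goes round a closed loop forever. Heuristically, such a body may exert a large mean force on a bounded region and so drive a jet decaying like $|x|^{-1}$. This jet would not be small in $L^{3,\infty}$, and its stability would not be decided by the frozen flows. We therefore expect that some condition on the trajectory is needed, but we have not proved this.

Finally, we have considered only translations in three dimensions. The estimates of \cite{Hishida} allow rotation, but steady flows around a rotating body need not belong to $L^q$ for any $q<3$. The same difficulty arises for plane flows. In both cases the kernel bound (\ref{eq:kappa}) would have to be replaced.

\appendix

\section*{Appendix A: Proof of Lemma~\ref{lem:steady}}

For speeds bounded away from zero, compactness in $L^4$ is close to the properness theorem of Galdi \cite{Galdi07}, and inequality (\ref{eq:aniso}) below is taken from that paper. We give a proof because we need all exponents $q>2$ and uniformity as $\xi\to0$. Throughout, $0<|\xi|\leq\Lambda$ and constants may depend on $\Lambda$. For the rest state we take $U=g=0$.

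\paragraph{Local bounds and extension.}
Hopf's construction gives compactly supported solenoidal extensions $b$ of the boundary value $\xi$, linear in $\xi$, such that $|\int(w\cdot\nabla b)\cdot w|\leq\frac12\|\nabla w\|_2^2$ for solenoidal $w$ with zero trace and all $|\xi|\leq\Lambda$ \cite[Section X.4]{GaldiBook}. Since $U\in L^3\cap L^4$, we may test the steady equation with $w=U-b$, by means of solenoidal truncations. This gives $\|\nabla U\|_2\leq C|\xi|$.

Local estimates for the Stokes system \cite[Chapter IV]{GaldiBook}, applied repeatedly, then give $\|\nabla^kU\|_\infty\leq C_k|\xi|$ for all $k\geq0$. The same bounds hold on bounded sets for the pressure, normalized to have zero mean on a fixed neighbourhood of $\partial\Omega$ in $\Omega$.

Extend $U$ and the pressure $p$ into $\cB$ by a fixed linear extension operator that is bounded in every Sobolev norm. The divergence of the extended velocity vanishes to infinite order on $\partial\cB$. It has mean zero because the constant $\xi$ has zero flux. We remove it with Bogovskii's operator on the interior of $\cB$, and put
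$$
g=-\Delta U-\xi\cdot\nabla U+\dv(U\otimes U)+\nabla p .
$$
This is smooth, is supported in $\cB$ and satisfies (\ref{eq:g}). From now on all norms are taken over $\R^3$. Testing as before gives
\begin{equation}
\label{eq:energy}
\|\nabla U\|_2^2=\int g\cdot U .
\end{equation}
The left side of the first equation in (\ref{eq:whole}) is free of curl and divergence and belongs to $W^{-2,4}+W^{-1,2}$. It therefore vanishes, which proves (\ref{eq:whole}).

\paragraph{Global bounds.}
The fundamental solution of $-\Delta-\xi\cdot\nabla$ is
$$
G_\xi(x)=\frac{e^{-(|\xi||x|+\xi\cdot x)/2}}{4\pi|x|}.
$$
For $|\xi|=1$ put $\sigma=|x|+\xi\cdot x$. After integration over the angle about $\xi$, the volume element is $2\pi|x|\,d|x|\,d\sigma$. Also $|\nabla G_\xi|\leq C|x|^{-3/2}e^{-\sigma/4}$ for $|x|\geq1$, and $|\nabla G_\xi|\leq C|x|^{-2}$ for $|x|\leq1$. Integrating and scaling, we find
\begin{equation}
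\label{eq:G}
\|G_\xi\|_q\leq C_q|\xi|^{1-3/q}\quad(2<q<3),\qquad\|\nabla G_\xi\|_{4/3,\infty}\leq C|\xi|^{-1/4},
\end{equation}
for all $\xi\neq0$.

Suppose that $u\in L^4$, $\nabla u\in L^2$ and $e\cdot\nabla u=\dv F$, where $|e|=1$ and $F\in L^2$. For every $\mu>0$ we have $u=-G_{\mu e}*\dv(\nabla u+\mu F)$. By (\ref{eq:G}) and the weak Young inequality, $\|u\|_4\leq C\mu^{-1/4}(\|\nabla u\|_2+\mu\|F\|_2)$. Optimizing in $\mu$ gives
\begin{equation}
\label{eq:aniso}
\|u\|_4^4\leq C\|F\|_2\|\nabla u\|_2^3 .
\end{equation}
By (\ref{eq:whole}) and (\ref{eq:g}), this applies to $U$ with $e=\xi/|\xi|$ and
\begin{equation}
\label{eq:Fbound}
\|F\|_2\leq C|\xi|^{-1}\big(|\xi|+\|U\|_4^2\big).
\end{equation}
Thus $\|U\|_4^4\leq C(|\xi|^3+|\xi|^2\|U\|_4^2)$, and so
\begin{equation}
\label{eq:L4}
\|U\|_4\leq C|\xi|^{3/4}.
\end{equation}
Finally, $U=\PP\,G_\xi*f$. For $2<q<3$ and $\frac1r=\frac1q+\frac14$, estimate (\ref{eq:G}) gives
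\begin{equation}
\label{eq:Lq}
\|U\|_q\leq C|\xi|^{2-3/q}+C|\xi|^{-1/4}\|U\otimes U\|_r .
\end{equation}
The left side is finite by Babenko's theorem.

\paragraph{Compactness.}
Let $(\xi_n,U_n)$ be steady flows with $0<|\xi_n|\leq\Lambda$ and $\xi_n\to\xi$. Fix $2<q<3$.

Suppose that $\xi=0$. By (\ref{eq:L4}), the last term of (\ref{eq:Lq}) is at most $C|\xi_n|^{1/2}\|U_n\|_q$, and can be absorbed for large $n$. So $U_n\to0$ in $L^q$. We also have $\nabla U_n\to0$ in $L^2$ and $g_n\to0$ in every $C^k$.

Suppose that $\xi\neq0$. By the local bounds, a subsequence of the velocities and pressures converges in $C^\infty_{\mathrm{loc}}$ to a steady flow $(\xi,U)$. The extensions and the fields $g_n$ converge as well. By (\ref{eq:energy}), $\|\nabla U_n\|_2\to\|\nabla U\|_2$, so $\nabla U_n\to\nabla U$ in $L^2$.

Choose rotations $Q_n\to I$ that take $e=\xi/|\xi|$ to $\xi_n/|\xi_n|$, and apply (\ref{eq:aniso}) to $U_n\circ Q_n-U$. The gradient of this field tends to zero in $L^2$, and the corresponding $F$ is bounded in $L^2$ by (\ref{eq:Fbound}) and (\ref{eq:L4}). Hence $U_n\to U$ in $L^4$. In the estimate
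$$
\|U_n\otimes U_n\|_r\leq C_L+\|U_n\|_{L^4(|x|>L)}\|U_n\|_q
$$
we can therefore make the coefficient of $\|U_n\|_q$ uniformly small by taking $L$ large. Then (\ref{eq:Lq}) shows that $U_n$ is bounded in $L^q$.

In both cases the subsequence converges in $\cS$ and in $L^4$, and is bounded in $L^q$ for every $q>2$. All its derivatives are bounded in $L^\infty$. By interpolation and the Gagliardo--Nirenberg inequalities, it converges in $W^{k,q}$ for all $k$ and all $2<q\leq\infty$. This proves compactness. Applying the same argument to the subsequences of a convergent sequence in $\cS$ proves the continuity statements. \qed

\end{document}
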